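\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Uniqueness in the inverse Steklov problem on warped products with an unknown transversal manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider manifolds $(0,1]\times K$ of dimension $d\geq 3$ with a warped product metric $c^4(r)[dr^2+r^2g_K]$. Daud\'e, Kamran and Nicoleau showed that the Steklov spectrum determines $c$ when the transversal manifold $(K,g_K)$ is known, and asked whether this knowledge is needed. We prove that it is not needed when the warping functions are analytic, in every dimension and for arbitrary smooth transversal manifolds. Two such warped products are thus Steklov isospectral if and only if their warping functions are equal and their transversal manifolds are Laplace isospectral. In even dimension, we obtain the same conclusion for $C^2$ warping functions that are known near the boundary. The main step turns the parity of the heat expansion of $K$ into an \emph{exact} functional equation in the complex angular momentum.
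\end{abstract}

\tableofcontents

\section{The model and the main results}\label{S1}

Let $(K,g_K)$ be a smooth, closed and connected Riemannian manifold of dimension $n=d-1\geq 2$. We are interested in the manifolds
\begin{equation}\label{model}
M=(0,1]\times K,\qquad g=c^4(r)\,[dr^2+r^2g_K],
\end{equation}
where the warping function $c$ is positive and of class $C^2$ on $[0,1]$. The boundary is $\partial M=\{1\}\times K$, and there is in general a conical singularity at $r=0$. For $K=S^{d-1}$, these are the deformed balls studied by Daud\'e, Kamran and Nicoleau in \cite{DKN}.

The Dirichlet-to-Neumann map sends a function on $\partial M$ to the outer normal derivative of its harmonic extension of finite energy. Its eigenvalues form the Steklov spectrum of $(M,g)$. We denote these eigenvalues and those of $-\Delta_{g_K}$, counted with multiplicity, by
\[
0=\sigma_0<\sigma_1\leq\sigma_2\leq\dots,\qquad 0=\mu_0<\mu_1\leq\mu_2\leq\dots
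\]
Separation of variables gives
\begin{equation}\label{sample}
\sigma_k=\Phi_c(\mu_k),
\end{equation}
where $\Phi_c$ is an increasing bijection of $[0,\infty)$ which depends only on $c$ and $d$. If the $\mu_k$ are given, the $\sigma_k$ determine $\Phi_c$ and then $c$. This is Theorem 1.3 of \cite{DKN}. After their Theorem 1.4, the authors raise the following open question.

\begin{quote}
\emph{Is $c$ still determined by the Steklov spectrum when the transversal manifold is unknown?}
\end{quote}

One must then recover from the left-hand side of (\ref{sample}) both the function $\Phi_c$ and the points at which it is sampled. Our main result is that this can be done for analytic warping functions. In all the statements, $(M,g)$ and $(\tilde M,\tilde g)$ are two manifolds of the form (\ref{model}) with the same dimension $d\geq3$, and a tilde marks the objects attached to the second one.

\begin{thm}\label{main}
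Assume that $c$ and $\tilde c$ are analytic on $[0,1]$. If $\sigma_k=\tilde\sigma_k$ for all large $k$, then $c=\tilde c$. When $d$ is odd, it is enough to assume that $\sigma_k-\tilde\sigma_k=O(k^{-\infty})$.
\end{thm}

This describes all the Steklov isospectral pairs in this class.

\begin{coro}\label{classif}
Assume that $c$ and $\tilde c$ are analytic on $[0,1]$. Then $(M,g)$ and $(\tilde M,\tilde g)$ are Steklov isospectral if and only if $c=\tilde c$ and $(K,g_K)$, $(\tilde K,g_{\tilde K})$ are Laplace isospectral. If in addition $d\leq7$ and $(K,g_K)$ is a round sphere, Steklov isospectrality implies that $(M,g)$ and $(\tilde M,\tilde g)$ are isometric.
\end{coro}

\noindent Some comments are in order.

\medskip\noindent\textbf{1}. The transversal metrics are only smooth. The manifolds $K$ and $\tilde K$ need not be diffeomorphic, and nothing is assumed on their geodesic flows or on the values $c(1)$, $\tilde c(1)$.

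\medskip\noindent\textbf{2}. The transversal metric itself cannot be recovered in general, since some spheres carry isospectral non-isometric metrics \cite{Go}.

\medskip\noindent\textbf{3}. For $d\geq4$, a finite part of the Steklov spectrum says nothing about $c$. Indeed, by (\ref{sample}) and Colin de Verdi\`ere's theorem \cite{CdV}, the values $\sigma_1,\dots,\sigma_N$ can be prescribed for any given $c$ by a choice of $g_K$.

\medskip
When the dimension is even, analyticity can be replaced by an assumption near the boundary.

\begin{thm}\label{even}
Let $d$ be even and $c,\tilde c\in C^2([0,1])$. Assume that $c=\tilde c$ near $r=1$, or that $c$ and $\tilde c$ are both constant near $r=1$. If $\sigma_k=\tilde\sigma_k$ for all large $k$, then $c=\tilde c$ on $[0,1]$ and $\mu_k=\tilde\mu_k$ for all $k\geq0$.
\end{thm}

In dimension three, we also obtain boundary determination in the smooth category. To state it, write $g=dt^2+\varrho^2(t)\,g_{\partial M}$, where $t$ is the distance to $\partial M$ and $g_{\partial M}$ is the induced metric.

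\begin{thm}\label{three}
Let $d=3$ and $c,\tilde c\in C^\infty([0,1])$. Assume that $K$ and $\tilde K$ have the same Euler characteristic and that $\sigma_k-\tilde\sigma_k=O(k^{-\infty})$. Then $\varrho$ and $\tilde\varrho$ have the same Taylor series at $t=0$. If $c$ and $\tilde c$ are analytic on $(0,1]$, then $c=\tilde c$.
\end{thm}

We do not settle the question for arbitrary smooth warping functions. Remark \ref{limit} explains what stands in the way.

\medskip
Let us compare these statements with earlier work, referring to \cite{GP,CGGS} for surveys. The results on warped products in \cite{DKN,Ge1,Ge2,DEHKN} compare two metrics with the same transversal manifold. This includes the analytic case in \cite[Corollary 1.2]{DKN}, where $K$ is the round sphere. Florentin \cite{Fl} recovers the boundary jet of a metric, and hence an analytic conformal factor, within a given conformal class, when the boundary has an Anosov geodesic flow with simple length spectrum. Polterovich and Sher \cite{PS} for $d=3$, and Speciel \cite{Sp} for all $d$, characterize balls among Euclidean domains with the help of the first three Steklov heat invariants. Girouard and Polterovich ask whether Steklov isospectral manifolds can have boundaries which are not Laplace isospectral \cite[Open Problem 7]{GP}. By Corollary \ref{classif}, this cannot happen in our analytic class. Finally, Aldana and P\'erez \cite{AP} used the parity of the heat expansion to show that two closed manifolds of odd dimension cannot have spectra differing in a single eigenvalue. Lemma \ref{close} below extends their observation.

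\medskip
The paper is arranged as follows. In Section \ref{S2}, we express Steklov isospectrality as a relation $\tilde\la_k=\psi(\la_k)$ between the transversal frequencies, where $\psi$ is holomorphic in a sector. The goal is to prove that $\psi$ is the identity. In Section \ref{S3}, we compare the determinants of the two transversal Laplacians and find that the asymptotic series of $\psi$ is odd. In Section \ref{S4}, we use the analyticity of $c$ and $\tilde c$ to obtain an exact equation $\tilde E\circ\psi=E$, where $E$ is a polynomial if $d$ is odd and the determinant itself if $d$ is even. This equation allows us to extend $\psi$ to an automorphism of $\C$. Section \ref{S5} treats non-analytic warping functions.

\section{The Steklov spectrum and the Weyl-Titchmarsh function}\label{S2}

For $0<\alpha<\pi$, we set
\[
\Sigma(\alpha)=\{\la\in\C:\ |\la|>R,\ |\arg\la|<\alpha\}.
\]
The radius $R$ is increased whenever necessary, and the constants $C$, $N$ and $\e>0$ may change from line to line. If a function $h$ has an asymptotic expansion $\sum_{j\leq N}h_j\la^j$ as $\la\to\infty$, we denote this formal series by $\hat h$.

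\subsection{Separation of variables}

We follow \cite[Section 2]{DKN}, with a normalization adapted to the boundary metric. Put
\[
\nu=\frac{d-2}{2},\qquad a=c(1)^{-2},\qquad r=e^{-ax}.
\]
Then $g_{\partial M}=a^{-2}g_K$ and
\begin{equation}\label{f}
g=f^4(x)\,[dx^2+g_{\partial M}],\qquad f(x)=\frac{c(r)}{c(1)}\sqrt r,\qquad x\geq0 .
\end{equation}
Let $F=f^{d-2}$, so that $F(0)=1$, and let
\begin{equation}\label{q}
q(x)=\frac{F''(x)}{F(x)}-a^2\nu^2=Q(e^{-ax}),\qquad
Q(r)=a^2\,\frac{r^2(c^{d-2})''+(d-1)\,r\,(c^{d-2})'}{c^{d-2}}.
\end{equation}
If $-\Delta_{g_K}Y_k=\mu_kY_k$, the function $F^{-1}v(x)Y_k$ is harmonic exactly when
\begin{equation}\label{ode}
v''=(\la^2+q)\,v
\end{equation}
with $\la=\la_k:=a\sqrt{\mu_k+\nu^2}$. Since $q=O(e^{-ax})$, the equation (\ref{ode}) has a Jost solution $v(x,\la)\sim e^{-\la x}$, $x\to+\infty$, which is holomorphic for $\Re\la>0$. It is the solution selected by the finite energy condition. Define
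\begin{equation}\label{phi}
\phi(\la)=F'(0)-\frac{v'(0,\la)}{v(0,\la)}.
\end{equation}
The quotient is the Weyl-Titchmarsh function of $q$ at the energy $-\la^2$. For real $\la\geq a\nu$, the Dirichlet principle gives
\[
\phi(\la)=\min_{u(0)=1}\int_0^\infty F^2\left(u'^2+(\la^2-a^2\nu^2)u^2\right)dx .
\]
Hence $\phi(a\nu)=0$ and $\phi$ is strictly increasing on $[a\nu,\infty)$. As in \cite[Lemma 2.3]{DKN}, it follows that
\begin{equation}\label{sigma}
\sigma_k=\phi(\la_k),\qquad k\geq0.
\end{equation}

\subsection{A Riccati equation}

The function $\exp(-\int(\la+w)\,dx)$ solves (\ref{ode}) if and only if
\begin{equation}\label{ric}
w'=2\la w+w^2-q .
\end{equation}
We shall need to solve this equation along complex paths.

\begin{lemma}\label{riccati}
Let $\Gamma\subset\C$ be a segment or a half-line, with unit direction $\omega$ and terminal point $x_1$ (infinite for a half-line). Let $q$ be continuous on $\Gamma$, with $|q|\leq B$. If $\Re(\la\omega)>B+2$, the equation
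\begin{equation}\label{inteq}
w(x)=\int_x^{x_1}e^{-2\la(s-x)}\left(q(s)-w^2(s)\right)ds
\end{equation}
has a unique continuous solution on $\Gamma$ with $|w|\leq1$. This solution satisfies (\ref{ric}), is holomorphic in $\la$, and is bounded by $(B+1)/(2\Re(\la\omega))$.
\end{lemma}

\begin{proof}
The kernel has $L^1$ norm at most $1/(2\Re(\la\omega))$. So the right-hand side of (\ref{inteq}) maps the unit ball of the sup norm into itself, obeys the stated bound, and is a contraction of ratio at most $\frac12$. The iterates are holomorphic in $\la$ and converge uniformly.
\end{proof}

If $w$ and $w_*$ both solve (\ref{ric}) on a segment $[0,x_0]\subset\C$ and are bounded by $1$, then $(w-w_*)'=(2\la+w+w_*)(w-w_*)$. Therefore
\begin{equation}\label{compare}
|w(0)-w_*(0)|\leq 2e^{2|x_0|}\,e^{-2\Re(\la x_0)} .
\end{equation}

For $\Gamma=[0,\infty)$, Lemma \ref{riccati} produces a decaying solution of (\ref{ode}), which is a multiple of the Jost solution. Thus
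\begin{equation}\label{half}
\phi(\la)=\la+F'(0)+w(0,\la),\qquad w(0,\la)=O(1/\Re\la),\qquad \Re\la>R.
\end{equation}
If $c\in C^\infty([0,1])$, we have in $\Sigma(\alpha)$, for every $\alpha<\frac\pi2$, the classical expansion (compare \cite[Section 4]{Si})
\begin{equation}\label{wkb}
w(0,\la)\sim\sum_{j\geq1}\frac{w_j(0)}{(2\la)^j},\qquad w_1=q,\qquad w_{j+1}=w_j'-\sum_{i=1}^{j-1}w_iw_{j-i}.
\end{equation}
Indeed, all the derivatives of $q$ are bounded, so the sum of the first $N$ terms solves (\ref{inteq}) up to $O(|\la|^{-N-1})$, and the contraction estimate applies.

\begin{lemma}\label{BM}
If $\phi(\la)=\tilde\phi(\la)$ for all large real $\la$, then $c=\tilde c$.
\end{lemma}

\begin{proof}
The equality extends to $\Re\la>0$. Since $a\nu$ is the largest real zero of $\phi$, we have $a=\tilde a$. By (\ref{half}), $F'(0)=\tilde F'(0)$. So $q$ and $\tilde q$ have the same Weyl-Titchmarsh function, and $q=\tilde q$ by the Borg-Marchenko theorem (see \cite{Si}). Now $F$ and $\tilde F$ solve the same Cauchy problem, and (\ref{f}) gives $c=\tilde c$.
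\end{proof}

\subsection{Analytic warping functions}

For analytic $c$, the function $\phi$ behaves well in a sector wider than a half-plane. Up to exponentially small errors, this behaviour can be continued all around infinity.

\begin{prop}\label{sector}
Let $c$ be analytic on $[0,1]$. Then $\phi$ extends meromorphically to $\C$, and the following holds for every small enough $\delta>0$.
\begin{enumerate}
\item $\phi$ is holomorphic in $\Sigma(\frac\pi2+4\delta)$, where $\phi(\la)=\la+O(1)$.
\item There is a holomorphic function $\phi_-(\la)=\la+O(1)$ in $-\Sigma(\frac\pi2-\delta)$ such that $\phi-\phi_-=O(e^{-\e|\la|})$ in the intersection of these two sectors.
\end{enumerate}
\end{prop}

\begin{proof}
The function $Q$ is holomorphic near $[0,1]$, and $Q(r)=\sum_{i\geq1}Q_ir^i$ near $0$. In the variable $r$, the equation (\ref{ode}) has a regular singular point at $0$. The Frobenius method gives
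\begin{equation}\label{frob}
v(x,\la)=e^{-\la x}\sum_{j\geq0}b_j(\la)e^{-ajx},\qquad b_0=1,\qquad aj(2\la+aj)\,b_j=\sum_{i=1}^jQ_i\,b_{j-i}.
\end{equation}
The series converges when $e^{-ax}$ lies in a fixed disc, locally uniformly in $\la$ away from the points $-aj/2$, $j\geq1$, which are at most simple poles. Solving (\ref{ode}) back to $x=0$, we see that $v(0,\la)$, $v'(0,\la)$ and $\phi$ are meromorphic in $\C$.

1. For small $\rho$ and $\delta$, the map $x\mapsto e^{-ax}$ sends $\{|x|<2\rho\}\cup\{|\arg x|<6\delta\}$ into a small neighbourhood of $[0,1]$. So $q$ is holomorphic and bounded on this set. For $\la\in\Sigma(\frac\pi2+4\delta)$ with $\pm\arg\la\geq0$, take $\omega=e^{\mp5i\delta}$. Then $\Re(\la\omega)\geq|\la|\sin\delta$, and Lemma \ref{riccati} gives a solution $w$ on the half-line $\omega[0,\infty)$. The corresponding solution of (\ref{ode}) and the solution (\ref{frob}) both decay along this half-line, together with their derivatives. Their Wronskian is therefore zero. Hence $v(0,\la)\neq0$ and $\phi(\la)=\la+F'(0)+w(0)$.

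2. For $\la\in-\Sigma(\frac\pi2-\delta)$, apply Lemma \ref{riccati} on the segment from $0$ to $-\rho$. Here $\omega=-1$, and again $\Re(\la\omega)\geq|\la|\sin\delta$. Call the solution $w_-$ and set $\phi_-(\la)=\la+F'(0)+w_-(0)$.

We compare $w$ and $w_-$ with a third solution. Let $x_*=\rho\bar\la/|\la|$, and let $v_*$ solve (\ref{ode}) in $|x|<2\rho$ with $v_*(x_*)=1$, $v_*'(x_*)=-\la$. Set $w_*=-v_*'/v_*-\la$. For $|x|\leq\rho/2$, we have
\[
\Re\big(\la(x_*-x)\big)\geq\tfrac12\rho|\la|\geq\tfrac13|\la|\,|x_*-x| .
\]
So Lemma \ref{riccati} applies on $[x,x_*]$. Its solution vanishes at $x_*$, and thus coincides with $w_*$. It follows that $|w_*|\leq1$ in the whole disc $|x|\leq\rho/2$. Using (\ref{compare}) with $x_0=\rho\omega/2$ for each of the two directions $\omega$ above, we find that $w(0)-w_*(0)$ and $w_-(0)-w_*(0)$ are both $O(e^{-\rho|\la|\sin\delta})$.
\end{proof}

\subsection{The transition function}

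Let $h(\la)=\la+O(1)$ be holomorphic in $\Sigma(\alpha)$, and let $\beta<\alpha$. By the Cauchy estimates, $h'=1+O(1/\la)$ in every smaller sector. Two points with the same image are at a bounded distance from each other, so $h$ is injective in $\Sigma(\beta)$. By Rouch\'e's theorem, $h$ has a holomorphic inverse $h^{-1}(\la)=\la+O(1)$ defined in $\Sigma(\beta)$.

We may therefore introduce the \emph{transition function}
\begin{equation}\label{psi}
\psi=\tilde\phi^{-1}\circ\phi=\la+O(1),
\end{equation}
which is holomorphic in $\Sigma(\alpha)$ for every $\alpha<\frac\pi2$ and real on the real axis. By (\ref{sigma}), for large $k$,
\begin{equation}\label{relation}
\sigma_k=\tilde\sigma_k\quad\Longleftrightarrow\quad\tilde\la_k=\psi(\la_k).
\end{equation}
If $c$ and $\tilde c$ are smooth, (\ref{wkb}) shows that $\psi$ has an asymptotic expansion $\hat\psi$ in these sectors.

If $c$ and $\tilde c$ are analytic, we fix $\delta<\frac{\pi}{12n}$ for which Proposition \ref{sector} holds for both. Then $\psi=\la+O(1)$ is holomorphic in $\Sigma(\frac\pi2+3\delta)$, and $\psi_-=\tilde\phi_-^{-1}\circ\phi_-=\la+O(1)$ is holomorphic in $-\Sigma(\frac\pi2-2\delta)$. In the intersection, Proposition \ref{sector} gives $\tilde\phi(\psi)-\tilde\phi(\psi_-)=O(e^{-\e|\la|})$. Since $\tilde\phi'\to1$, we get
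\begin{equation}\label{stokes}
\psi(\la)-\psi_-(\la)=O(e^{-\e|\la|}),\qquad \tfrac\pi2+2\delta<|\arg\la|<\tfrac\pi2+3\delta .
\end{equation}

\section{The determinant of the transversal Laplacian}\label{S3}

We call a non-decreasing sequence $(\la_k)_{k\geq0}$ of positive numbers \emph{admissible} if
\begin{equation}\label{heat}
\theta(t):=\sum_{k\geq0}e^{-t\la_k^2}\sim\sum_{j\geq0}A_j\,t^{j-\frac n2},\qquad t\to0^+,\qquad A_0>0 .
\end{equation}
By Karamata's theorem, $\la_k\sim Ck^{1/n}$. The sequence of Section \ref{S2} is admissible, since the $\la_k^2$ are the eigenvalues of $-\Delta_{g_{\partial M}}+a^2\nu^2$ on a closed manifold \cite{Gi}. Admissibility is the only property of $K$ used in the proof of Theorem \ref{main}.

For $\Re z>0$, consider
\begin{equation}\label{zeta}
\zeta(s,z)=\sum_k(\la_k^2+z)^{-s}=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-tz}\theta(t)\,dt,
\end{equation}
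continued meromorphically in $s$, and set
\[
\ell(\la)=-\partial_s\zeta(0,-\la^2),\qquad D(\la)=e^{\ell(\la)} .
\]
The following properties of the regularized determinant $D$ are classical, see \cite{Vo}.

\begin{lemma}\label{det}
The function $D$ extends to an even entire function whose zeros, with multiplicity, are the $\pm\la_k$. The function $\ell$ extends to an even holomorphic function outside $\{\la\in\R:|\la|\geq\la_0\}$, and
\begin{align}
\ell(\la\pm i0)&=\log|D(\la)|\mp i\pi\,\#\{k:\la_k<\la\}, &&\la>0,\ D(\la)\neq0,\label{jump}\\
|\ell'(\la)|&\leq C|\la|^N|\Im\la|^{-1}, &&|\la|\geq1.\label{growth}
\end{align}
As $\la\to\infty$ with $|\arg\la\mp\frac\pi2|\leq\frac\pi5$, we have
\begin{align}
\ell(\la)&\sim\pm i\,\hat B(\la) &&\text{if $n$ is odd},\label{asodd}\\
\ell(\la)&\sim P(\la)\,(2\log\la\mp i\pi)+\hat B(\la) &&\text{if $n$ is even}.\label{aseven}
\end{align}
Here $\hat B=\sum_{j\geq0}B_j\la^{n-2j}$ has real coefficients and is the same for both signs, $B_0\neq0$ if $n$ is odd, and
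\begin{equation}\label{P}
P(\la)=\sum_{j=0}^{n/2}\frac{A_j}{(\frac n2-j)!}\,\la^{n-2j}.
\end{equation}
\end{lemma}

\begin{proof}
The $n$-th derivative of $-\partial_s\zeta(0,z)$ in $z$ is $(-1)^{n-1}(n-1)!\sum_k(\la_k^2+z)^{-n}$. Hence, for some real polynomial $T$ and with principal logarithms,
\[
\ell(\la)=T(\la^2)+\sum_k\Big(\log\Big(1-\frac{\la^2}{\la_k^2}\Big)+\sum_{j=1}^{n-1}\frac{\la^{2j}}{j\la_k^{2j}}\Big).
\]
This gives the two extensions and (\ref{jump}). The derivative of the $k$-th term is $-2\la^{2n-1}\la_k^{2-2n}(\la_k^2-\la^2)^{-1}$. Since $|\la_k^2-\la^2|\geq\la_k|\Im\la|$ and $\sum_k\la_k^{1-2n}<\infty$, we obtain (\ref{growth}).

For $J>n/2$, the remainder after $J$ terms in (\ref{heat}) is $O(t^{J-n/2})$ on $(0,\infty)$. Inserting this in (\ref{zeta}) gives, for $|\arg z|\leq\frac{2\pi}5$,
\[
-\partial_s\zeta(0,z)=-\sum_{j<J}A_j\,\partial_s\Big[\frac{\Gamma(s+j-\frac n2)}{\Gamma(s)}\,z^{\frac n2-j-s}\Big]_{s=0}+O(|z|^{\frac n2-J}).
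\]
If $n$ is odd, the $j$-th term is $-A_j\Gamma(j-\frac n2)z^{\frac n2-j}$. If $n$ is even, it is a real multiple of $z^{\frac n2-j}$, plus $A_j(-z)^{\frac n2-j}\log z/(\frac n2-j)!$ when $j\leq\frac n2$. For $z=-\la^2$ and $\pm\Im\la>0$, we have $z^{1/2}=\mp i\la$ and $\log z=2\log\la\mp i\pi$. This proves (\ref{asodd}) and (\ref{aseven}).
\end{proof}

The expansions of $\ell$ above and below the real axis differ because of the zeros of $D$. When two sequences are related by $\psi$, these zeros cancel in $\tilde D\circ\psi/D$, and this constrains $\psi$.

\begin{prop}\label{formal}
Let $\psi=\la+O(1)$ be holomorphic in $\Sigma(\alpha)$, with $\frac\pi3<\alpha<\pi$, and real on the real axis. Suppose that $\psi$ has the same expansion $\hat\psi$ on the two rays $\arg\la=\pm\frac\pi3$. Let $(\la_k)$, $(\tilde\la_k)$ be admissible sequences such that $\tilde\la_k=\psi(\la_k)$ for large $k$. Then
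\[
G=\tilde\ell\circ\psi-\ell
\]
extends holomorphically, with polynomial growth, to $\Sigma(\beta)$ for every $\beta<\alpha$. Moreover:
\begin{enumerate}
\item if $n$ is even, $\tilde P\circ\hat\psi=P$;
\item if $n$ is odd, $G=O(|\la|^{-\infty})$ on the ray $\arg\la=\frac\pi3$;
\item in both cases, the series $\hat\psi$ is odd.
\end{enumerate}
\end{prop}

\begin{proof}
We may take $\beta>\frac\pi3$. Since $\psi$ is real on the real axis, $\psi'\to1$ and $\psi=\la+O(1)$, the numbers $\Im\psi(\la)$ and $\Im\la$ have the same sign in $\Sigma(\beta)$, and $|\Im\psi(\la)|\geq\frac12|\Im\la|$. So $G$ is holomorphic off the real axis. For large real $\la$, we have
\[
\#\{k:\tilde\la_k<\psi(\la)\}=\#\{k:\la_k<\la\}.
\]
By (\ref{jump}), $G$ has no jump across the real axis, and is holomorphic away from the points $\la_k$. At these points, $\tilde D\circ\psi$ and $D$ vanish to the same order. So $\Re G$ is locally bounded and the singularities are removable.

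By (\ref{growth}), $|G'(\la)|\leq C|\la|^N|\Im\la|^{-1}$. For large real $s$, we have $|(\la-s)^2-1|=2|\Im\la|$ on the circle $|\la-s|=1$. The maximum principle applied to $((\la-s)^2-1)G'(\la)$ gives $|G'|\leq Cs^N$ on the vertical diameter of this circle. Thus $G'$, and then $G$, has polynomial growth in $\Sigma(\beta)$.

By Lemma \ref{det}, $G$ has expansions $\hat G_\pm$ on the rays $\arg\la=\pm\frac\pi3$, in terms of the functions $\la^j$ and $\la^j\log\la$. They satisfy
\begin{equation}\label{Gpm}
\hat G_+-\hat G_-=-2i\pi\,(\tilde P\circ\hat\psi-P)\quad(n\text{ even}),\qquad
\hat G_\pm=\pm i\,(\hat{\tilde B}\circ\hat\psi-\hat B)\quad(n\text{ odd}).
\end{equation}
Suppose that $\hat G_+-\hat G_-$ is not zero, and let $b\la^m$ be its leading term. Subtract from $G$ sufficiently many terms of $\hat G_-$ and divide by $\la^m$. The result is holomorphic with polynomial growth between the two rays. It tends to $b\neq0$ on one ray and to $0$ on the other. By the Phragm\'en-Lindel\"of principle it is bounded, and by Lindel\"of's theorem its two limits must then agree \cite[\S\S5.61--5.64]{Ti}. This is a contradiction. Hence $\hat G_+=\hat G_-$, and (\ref{Gpm}) gives 1 and 2.

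We now have $\tilde H\circ\hat\psi=H$, where $H=P$ or $H=\hat B$. Both $H$ and $\tilde H$ have degree $n$ and the parity of $n$. So the series $\hat\psi^*(\la)=-\hat\psi(-\la)=\la+\cdots$ solves the same equation, and
\[
0=\tilde H\circ\hat\psi-\tilde H\circ\hat\psi^*=(\hat\psi-\hat\psi^*)\,(b'\la^{n-1}+\cdots),\qquad b'\neq0 .
\]
Therefore $\hat\psi=\hat\psi^*$.
\end{proof}

\begin{rem}\label{flat}
Suppose that $n$ is even and that we only know $\sigma_k-\tilde\sigma_k=O(k^{-\infty})$. Then $\tilde\la_k-\psi(\la_k)=O(k^{-\infty})$. Replace $\tilde\la_k$ by $\psi(\la_{\max(k,k_0)})$, with $k_0$ large. This adds to $\tilde\theta$ a function which is smooth on $[0,\infty)$ and vanishes at $0$. Since $n$ is even, the new sequence is admissible and has the same polynomial $\tilde P$. So Proposition \ref{formal} applies to it.
\end{rem}

\section{Proof of Theorem \ref{main} and Corollary \ref{classif}}\label{S4}

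In this section, the assumptions of Theorem \ref{main} are in force. By (\ref{relation}) and Remark \ref{flat}, we may use Proposition \ref{formal} with $\alpha=\frac\pi2+3\delta$.

\subsection{A quasi-analyticity lemma}

Let $\A$ be the set of smooth functions $h$, defined for large $|\la|$, which have polynomial growth and satisfy $\bar\partial h=O(e^{-\e|\la|})$ for some $\e>0$. It is an algebra, stable under $\la\mapsto-\la$. The next lemma is a form of the theorems of Ramis-Sibuya \cite{RS} and Watson, written with the $\bar\partial$ method of Dyn'kin \cite{Dy}.

\begin{lemma}\label{dbar}
Every $h\in\A$ has an asymptotic expansion $\hat h$, valid uniformly in all directions. If $\hat h=0$, then $h=O(e^{-\e|\la|})$ for some $\e>0$. If moreover $h$ is holomorphic in $\Sigma(\frac\pi2)$, then $h=0$ there.
\end{lemma}

\begin{proof}
After a cut-off, we may assume that $h$ is smooth on $\C$. The function
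\[
u(\la)=\frac1\pi\int_\C\frac{\bar\partial h(z)}{\la-z}\,dA(z)
\]
is bounded and $\bar\partial u=\bar\partial h$. So $h-u$ is a polynomial. Expanding the kernel, we get for every $N$
\[
u(\la)=\sum_{j<N}u_j\la^{-j-1}+\frac1{\pi\la^N}\int_\C\frac{z^N\,\bar\partial h(z)}{\la-z}\,dA(z),\qquad u_j=\frac1\pi\int_\C z^j\,\bar\partial h\,dA .
\]
We have $|z|^Ne^{-\e|z|/2}\leq N!\,(2/\e)^N$, and $\int e^{-\e|z|/2}|\la-z|^{-1}dA(z)$ is bounded in $\la$. The remainder is thus at most $C\,N!\,(2/(\e|\la|))^N$, with $C$ independent of $N$. This proves the first assertion.

If $\hat h=0$, then $h$ is equal to this remainder for every $N$. Choosing for $N$ the integer part of $\e|\la|/(2e)$ gives $|h|\leq Ce^{-N}$. Finally, a holomorphic function in a half-plane which is $O(e^{-\e|\la|})$ vanishes identically \cite[\S5.8]{Ti}.
\end{proof}

\subsection{An exact functional equation}

We introduce the even entire function
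\[
E=P\quad\text{if $n$ is even},\qquad E=D\quad\text{if $n$ is odd},
\]
and the sector $U=\{|\la|>R,\ |\arg\la-\frac\pi2|<\delta\}$. Note that both $U$ and $-U$ are contained in $\Sigma(\frac\pi2+\delta)$.

\begin{prop}\label{exact}
For $\la\in U$, we have
\[
\tilde E(\psi(\la))=E(\la),\qquad\psi(-\la)=-\psi(\la).
\]
\end{prop}

\begin{proof}
Let $\eta$ be a smooth function of $\arg\la$, equal to $1$ for $|\arg\la|\leq\frac\pi2+2\delta$ and supported in $|\arg\la|<\frac\pi2+3\delta$. By (\ref{stokes}), the function
\[
\psi^\sharp=\eta\,\psi+(1-\eta)\,\psi_-
\]
belongs to $\A$. It is equal to $\psi$ in $\Sigma(\frac\pi2+2\delta)$, so its expansion is $\hat\psi$, which is odd. Lemma \ref{dbar} applied to $\psi^\sharp(\la)+\psi^\sharp(-\la)$ gives
\begin{equation}\label{almost}
\psi(\la)+\psi(-\la)=O(e^{-\e|\la|}),\qquad\la\in U\cup(-U).
\end{equation}

Assume first that $n$ is even. Then $\tilde P\circ\psi^\sharp-P$ belongs to $\A$, and its expansion is zero by Proposition \ref{formal}. By Lemma \ref{dbar} and analytic continuation, $\tilde P\circ\psi=P$ in $\Sigma(\frac\pi2+2\delta)$.

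Assume now that $n$ is odd. The function $G$ is holomorphic with polynomial growth in $\Sigma(\frac\pi2+2\delta)$. Since $\ell$ and $\tilde\ell$ are even, (\ref{growth}) and (\ref{almost}) give
\[
G(\la)-G(-\la)=\tilde\ell(\psi(\la))-\tilde\ell(-\psi(-\la))=O(e^{-\e|\la|}),\qquad\la\in U\cup(-U).
\]
Take a second angular cut-off $\eta_1$, equal to $1$ for $|\arg\la|\leq\frac\pi2$ and supported in $|\arg\la|<\frac\pi2+\delta$. Then
\[
G^\sharp(\la)=\eta_1\,G(\la)+(1-\eta_1)\,G(-\la)
\]
belongs to $\A$ and is equal to $G$ in $\Sigma(\frac\pi2)$. It is $O(|\la|^{-\infty})$ on one ray by Proposition \ref{formal}, so its expansion is zero. By Lemma \ref{dbar} and analytic continuation, $G=0$. That is, $\tilde\ell\circ\psi=\ell$ and $\tilde D\circ\psi=D$ in $U\cup(-U)$.

In both cases, we have $\tilde H\circ\psi=H$ in $U\cup(-U)$, where $H=P$ or $H=\ell$. Since $H$ and $\tilde H$ are even, $\tilde H$ takes the same value at $\psi(\la)$ and at $-\psi(-\la)$. These two points are $\la+O(1)$. On the segment joining them, $\tilde H'=b\la^{n-1}(1+o(1))$ with $b\neq0$, by (\ref{P}), or by (\ref{asodd}) and the Cauchy estimates. So the two points coincide for large $\la\in U$.
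\end{proof}

\subsection{Continuation of the transition function}

So far, $\psi$ is only defined in a sector, and its continuation could have branch points. To exclude them, we regard $\psi$ as a change of parameter on a holomorphic curve. Let $X$ be the complement in $\C$ of the poles of $\phi(\la)$ and $\phi(-\la)$, which form a closed discrete set, and let
\[
\gamma:X\to\C^3,\qquad\gamma(\la)=\big(\phi(\la),\,\phi(-\la),\,E(\la)\big).
\]
We define $\tilde X$ and $\tilde\gamma$ in the same way.

\begin{lemma}\label{proper}
The map $\gamma$ is proper. If $R$ is large enough, then $\gamma^{-1}(\gamma(\la))=\{\la\}$ for every $\la\in U$. The same holds for $\tilde\gamma$.
\end{lemma}

\begin{proof}
One of the points $\pm\la$ lies in the closed right half-plane. So, by Proposition \ref{sector}, $|\phi(\la)|+|\phi(-\la)|\to\infty$ as $\la\to\infty$. The same is true when $\la$ tends to a point of $\C\setminus X$. Hence $\gamma$ is proper.

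If the second assertion fails, there are $z_j\to\infty$ in $U$ and $z_j'\neq z_j$ with $\gamma(z_j')=\gamma(z_j)$. After passing to a subsequence, $z_j'$ tends to infinity or converges.

Suppose that $z_j'\to\infty$, and choose the sign so that $\Re(\pm z_j')\geq0$. Then $\pm z_j'$ and $\pm z_j$ are distinct points of $\Sigma(\frac\pi2+\delta)$ at which $\phi$ takes the same value. This contradicts the injectivity of $\phi$ in that sector.

Suppose that $z_j'\to z_*\in\C$. Since $\phi(z_j')=\phi(z_j)\sim z_j$, the point $z_*$ is a pole of $\phi$, of order $m$ say, and $|z_j'-z_*|$ is comparable to $|z_j|^{-1/m}$. The function $E$ is entire and not identically zero, and $E(z_j)=E(z_j')$. Hence
\[
C^{-1}|z_j|^{-N}\leq|E(z_j)|\leq C .
\]
If $n$ is even, this is impossible because $E$ is a polynomial of degree $n$. If $n$ is odd, (\ref{asodd}) shows that $\ell(\la)\sim b\,(-i\la)^n$ in $U$, with $b$ real and non-zero. Since $n\delta<\frac\pi4$, we get $\big|\log|E(z_j)|\big|\geq C^{-1}|z_j|^n$, which is again impossible.
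\end{proof}

\begin{prop}\label{identity}
The transition function is the identity.
\end{prop}

\begin{proof}
Consider the analytic set
\[
Z=\{(\la,\tilde\la)\in X\times\tilde X:\ \gamma(\la)=\tilde\gamma(\tilde\la)\},
\]
which has dimension at most one. By (\ref{psi}) and Proposition \ref{exact}, we have for $\la\in U$
\[
\tilde\phi(\psi(\la))=\phi(\la),\qquad\tilde\phi(-\psi(\la))=\tilde\phi(\psi(-\la))=\phi(-\la),\qquad\tilde E(\psi(\la))=E(\la).
\]
So $Z$ contains the graph of $\psi$ over $U$. Let $W$ be the normalization of the irreducible component of $Z$ containing this graph. It is a connected Riemann surface, and the natural map $W\to Z$ is proper and injective outside a countable set (see \cite{Ch}).

The projections $p:W\to X$ and $\tilde p:W\to\tilde X$ are holomorphic and not constant. They are proper, because $\tilde\gamma$ and $\gamma$ are. Hence they are branched coverings of finite degree. Let $\la$ belong to the non-empty open set $\{\la\in U:\psi(\la)\in U\}$. By Lemma \ref{proper}, $(\la,\psi(\la))$ is the only point of $Z$ with first coordinate $\la$, and the only one with second coordinate $\psi(\la)$. Thus $p$ and $\tilde p$ have uncountably many fibres reduced to one point. Their sets of critical values are countable, so both have degree one.

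It follows that $\tilde p\circ p^{-1}$ is an injective holomorphic extension of $\psi|_U$ to $X$. An injective function has no essential isolated singularity. So $\psi$ extends to a meromorphic function on $\C$, which is still injective by the open mapping theorem. It is therefore a M\"obius transformation. Since $\psi=\la+O(1)$ and $\psi$ is odd, we conclude that $\psi(\la)=\la$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{identity} and (\ref{psi}), $\phi(\la)=\tilde\phi(\la)$ for large real $\la$. Lemma \ref{BM} gives $c=\tilde c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classif}]
If the Steklov spectra coincide, Theorem \ref{main} gives $c=\tilde c$. Then $\mu_k=\tilde\mu_k$ for all $k$, by (\ref{sigma}) and the strict monotonicity of $\phi$. The converse is immediate from (\ref{sigma}). The last assertion follows from Tanno's theorem \cite{Ta}: a round sphere of dimension at most $6$ is determined up to isometry by its Laplace spectrum.
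\end{proof}

\section{Proof of Theorems \ref{even} and \ref{three}}\label{S5}

\subsection{The even-dimensional case}

We start with an extension of the observation of \cite{AP} recalled in Section \ref{S1}.

\begin{lemma}\label{close}
Let $n$ be odd. If two admissible sequences satisfy $\la_k-\tilde\la_k=O(e^{-\e\la_k})$ for some $\e>0$, then they are equal.
\end{lemma}

\begin{proof}
The function $\theta-\tilde\theta$ is smooth on $[0,\infty)$, and its series can be differentiated term by term. On the other hand, its expansion (\ref{heat}) contains no integer power of $t$. So its Taylor series at $0$ vanishes:
\[
\sum_k\big(\la_k^{2j}-\tilde\la_k^{2j}\big)=0,\qquad j\geq0 .
\]
The series $\sum_k(\cos s\la_k-\cos s\tilde\la_k)$ converges locally uniformly in the strip $|\Im s|<\e$. All the derivatives of its sum vanish at $s=0$, so the sum is zero. On the real line the partial sums are $O(|s|)$ uniformly, so the series also converges to $0$ in the sense of tempered distributions. Taking the Fourier transform, we get $\sum_k(\delta_{\la_k}+\delta_{-\la_k})=\sum_k(\delta_{\tilde\la_k}+\delta_{-\tilde\la_k})$.
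\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Suppose first that $c$ and $\tilde c$ are constant near $r=1$. Then $q=0$ near $x=0$ and $F'(0)=-a\nu$. By (\ref{half}) and (\ref{compare}) with $w_*=0$, we have $\phi=\la-a\nu+O(e^{-\e\Re\la})$, and similarly for $\tilde\phi$. Hence $\psi$ has the expansion $\hat\psi=\la+(\tilde a-a)\nu$ in $\Sigma(\frac{2\pi}5)$. By (\ref{relation}) and Proposition \ref{formal}, this series is odd, so $a=\tilde a$. We are thus reduced to the case where $c=\tilde c$ near $r=1$.

In that case $a=\tilde a$, $F'(0)=\tilde F'(0)$, and $q=\tilde q$ on an interval $[0,x_0]$. By (\ref{half}) and (\ref{compare}),
\begin{equation}\label{expo}
\phi(\la)-\tilde\phi(\la)=O(e^{-2x_0\Re\la}),\qquad\Re\la>R .
\end{equation}
For large $k$, we have $\tilde\phi(\tilde\la_k)-\tilde\phi(\la_k)=\phi(\la_k)-\tilde\phi(\la_k)$. Since $\tilde\phi'\to1$, this gives $\tilde\la_k-\la_k=O(e^{-2x_0\la_k})$. By Lemma \ref{close}, $\la_k=\tilde\la_k$, and so $\mu_k=\tilde\mu_k$, for all $k$.

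The function (\ref{expo}) is now bounded and holomorphic in a half-plane, and vanishes at $\la_k$ for all large $k$. The Weyl law with remainder \cite{Ho} reads $\la_k=Ck^{1/n}+O(1)$, so the reciprocals of the distinct $\la_k$ have an infinite sum. The Blaschke condition then forces $\phi=\tilde\phi$, and Lemma \ref{BM} gives $c=\tilde c$.
\end{proof}

\subsection{The three-dimensional case}

\begin{proof}[Proof of Theorem \ref{three}]
Here $n=2$ and $\nu=\frac12$. The first two heat invariants of a closed surface \cite{Gi} give
\[
P(\la)=\frac{\mathrm{Area}(\partial M)}{4\pi}\Big(\la^2-\frac{a^2}4\Big)+\frac{\chi(K)}6 .
\]
By Proposition \ref{formal} and Remark \ref{flat}, $\tilde P\circ\hat\psi=P$. The leading terms show that the two areas are equal. Since $\chi(K)=\chi(\tilde K)$, we get
\[
\hat\psi^2-\frac{\tilde a^2}4=\la^2-\frac{a^2}4 .
\]
It follows that $\phi(\sqrt{\tau^2+a^2/4})$ and $\tilde\phi(\sqrt{\tau^2+\tilde a^2/4})$ have the same expansion as $\tau\to+\infty$.

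In terms of $\tau$, the equation (\ref{ode}) reads $v''=(\tau^2+F''/F)\,v$, and $F''/F$ is bounded together with all its derivatives. So the first of these expansions is given by (\ref{half}) and (\ref{wkb}), with $(\la,q)$ replaced by $(\tau,F''/F)$. In (\ref{wkb}), $w_{j+1}$ is the $j$-th derivative of the potential plus a polynomial in its derivatives of lower order. Hence the expansion determines $F'(0)$ and the Taylor series of $F''/F$ at $0$. Since $F=f$ and $f(0)=1$, the functions $f$ and $\tilde f$ have the same Taylor series at $0$. The same is true of $\varrho$ and $\tilde\varrho$, because $t=\int_0^xf^2$ and $\varrho=f^2$.

If $c$ and $\tilde c$ are analytic on $(0,1]$, then $f=\tilde f$ on $[0,\infty)$. Since $a=-2\lim_{x\to\infty}x^{-1}\log f(x)$, we get $a=\tilde a$, and (\ref{f}) gives $c=\tilde c$.
\end{proof}

\begin{rem}\label{limit}
Let $d$ be odd, and let $c\neq\tilde c$ be smooth and equal near $r=1$. The sequence $\tilde\phi^{-1}(\sigma_k)$ is exponentially close to $(\la_k)$, and so it is admissible. The heat expansion therefore cannot decide whether this sequence comes from a transversal manifold. To answer the question of \cite{DKN} for all smooth warping functions, one would have to construct or to exclude such exponentially small perturbations of a Laplace spectrum. We do not know how to do this.
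\end{rem}

\begin{thebibliography}{99}

\bibitem{AP} C. L. Aldana, C. P\'erez, \emph{On quasi-isospectrality of potentials and Riemannian manifolds}, arXiv:2202.06110.

\bibitem{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.

\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon, D. Sher, \emph{Some recent developments on the Steklov eigenvalue problem}, Rev. Mat. Complut. 37 (2024).

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987).

\bibitem{DEHKN} T. Daud\'e, A. Enciso, B. Helffer, N. Kamran, F. Nicoleau, \emph{A local-to-global propagation principle for Dirichlet-to-Neumann maps}, arXiv:2606.29233.

\bibitem{DKN} T. Daud\'e, N. Kamran, F. Nicoleau, \emph{Stability in the inverse Steklov problem on warped product Riemannian manifolds}, J. Geom. Anal. 31 (2021), arXiv:1812.07235.

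\bibitem{Dy} E. M. Dyn'kin, \emph{The pseudoanalytic extension}, J. Anal. Math. 60 (1993).

\bibitem{Fl} B. Florentin, \emph{Steklov isospectrality of conformal metrics}, arXiv:2501.15535.

\bibitem{Ge1} G. Gendron, \emph{Uniqueness results in the inverse spectral Steklov problem}, arXiv:1909.12560.

\bibitem{Ge2} G. Gendron, \emph{Stability estimates for an inverse Steklov problem in a class of hollow spheres}, arXiv:2005.14091.

\bibitem{Gi} P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, 2nd ed., CRC Press, 1995.

\bibitem{GP} A. Girouard, I. Polterovich, \emph{Spectral geometry of the Steklov problem}, J. Spectr. Theory 7 (2017), arXiv:1411.6567.

\bibitem{Go} C. S. Gordon, \emph{Isospectral deformations of metrics on spheres}, Invent. Math. 145 (2001).

\bibitem{Ho} L. H\"ormander, \emph{The spectral function of an elliptic operator}, Acta Math. 121 (1968).

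\bibitem{PS} I. Polterovich, D. A. Sher, \emph{Heat invariants of the Steklov problem}, J. Geom. Anal. 25 (2015).

\bibitem{RS} J.-P. Ramis, Y. Sibuya, \emph{Hukuhara domains and fundamental existence and uniqueness theorems for asymptotic solutions of Gevrey type}, Asymptotic Anal. 2 (1989).

\bibitem{Si} B. Simon, \emph{A new approach to inverse spectral theory, I. Fundamental formalism}, Ann. of Math. 150 (1999).

\bibitem{Sp} R. Speciel, \emph{Geometric rigidity from the Dirichlet-to-Neumann operator}, arXiv:2608.05577.

\bibitem{Ta} S. Tanno, \emph{Eigenvalues of the Laplacian of Riemannian manifolds}, T\^ohoku Math. J. 25 (1973).

\bibitem{Ti} E. C. Titchmarsh, \emph{The Theory of Functions}, 2nd ed., Oxford University Press, 1939.

\bibitem{Vo} A. Voros, \emph{Spectral functions, special functions and the Selberg zeta function}, Comm. Math. Phys. 110 (1987).

\end{thebibliography}

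\end{document}
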